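# Energy conservation in the two-dimensional inviscid limit, by switching off the nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy proved that vanishing viscosity limits on the two-dimensional torus conserve energy when the initial vorticity is bounded in $L^p$, $p>1$. Existing proofs show separately that the dissipation vanishes and that the velocities converge strongly. We replace both steps by one elementary estimate, obtained by following Navier–Stokes up to a given time and the heat equation afterwards. The only Sobolev-type inequality used is Ladyzhenskaya's, whose short proof is included. The original dissipation rate and the strong convergence follow as corollaries.

## 1. The theorem

Give $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ the Lebesgue measure of total mass one. Write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm. Let $u^\nu$ be the Leray solution of

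$$
\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla P^\nu=\nu\Delta u^\nu,\qquad \operatorname{div}u^\nu=0,\qquad u^\nu(0)=u_0^\nu .
$$

**Theorem.** *Let $p>1$, and suppose that $\|\operatorname{curl}u_0^\nu\|_p\le M$ for all $\nu$. Suppose that, as $\nu\to0$,*

$$
u_0^\nu\to u_0\ \text{ in }L^2,\qquad u^\nu\overset{*}{\rightharpoonup}u\ \text{ in }L^\infty(0,T;L^2),
$$

*where $u:[0,T]\to L^2$ is weakly continuous. Then $\|u(t)\|=\|u_0\|$ for every $t\in[0,T]$.*

This is the main result of [1], Theorem 2 there: physically realizable weak solutions of the Euler equations with $L^p$ vorticity conserve energy. That paper also assumes that $u$ solves the Euler equations and is strongly continuous in time. We need neither assumption.

**The vorticity hypothesis.** The statement printed in [1] mentions only $\operatorname{curl}u_0\in L^p$. The uniform bound on $\|\operatorname{curl}u_0^\nu\|_p$ is automatic if $u_0^\nu$ is $u_0$ or a mollification of it. For other approximations, [1] assumes it tacitly: it is used in the first sentence of the proof of Lemma 1, and the final estimate carries the factor $\|\operatorname{curl}u_0^\nu\|_p^2$. The result is quoted with this uniform bound by two of its authors in [8, §1.2.1], and also in [9, §1.2].

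The theorem above therefore has the full strength of what is proved in [1]. Neither that proof nor this one covers families whose initial vorticities are unbounded in every $L^p$, $p>1$.

## 2. Previous proofs and what is new

A weak limit can lose energy in two ways. Viscosity can dissipate it, or it can escape to high frequencies. All the proofs I know exclude these separately.

**Dissipation.** The original proof [1] combines the $L^p$ vorticity bound, the enstrophy identity and a Gagliardo–Nirenberg inequality. It then integrates a nonlinear differential inequality for the enstrophy. Lanthaler, Mishra and Parés-Pulido [2] extended this method to show that, with no vorticity hypothesis, conservation of energy is equivalent to strong convergence. Forced flows are treated in [3, 4], and the vanishing of dissipation for vortex sheets with distinguished sign in [5, 6].

De Rosa and Park [7] avoid the nonlinear differential inequality. They deduce vanishing dissipation from strong compactness, using a second-derivative bound away from $t=0$, mollification, and a separate argument near $t=0$. Barker, Lopes Filho and Nussenzveig Lopes [8] obtain interior results from a localized $L^p$ vorticity inequality, with its gradient term retained, together with Gagliardo–Nirenberg.

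**High frequencies.** Each of these methods needs strong convergence of $u^\nu$ before it yields conservation of energy. In [1, Lemma 1] and [3], this comes from the elliptic $W^{1,p}$ estimate, the compact embedding $W^{1,p}\subset L^2$ and an Aubin–Lions argument.

**The new step.** Running the heat equation for an extra time $s$ turns the second kind of loss into the first. The estimate for the dissipation does not involve the nonlinear term, so it still holds if that term is switched off partway through. A single computation therefore controls both losses.

**Proposition.** *Let $1<p<2$ and $\theta=2-2/p\in(0,1)$. Suppose that $\|\operatorname{curl}u_0^\nu\|_p\le M$ with $M>0$. If $t,s\ge0$ and $\nu t+s\le1$, then*

$$
0\le\|u_0^\nu\|^2-\|e^{s\Delta}u^\nu(t)\|^2\le C_pM^2(\nu t+s)^\theta, \tag{1}
$$

*where $C_p$ depends only on $p$.*

For $s>0$, inequality (1) passes to weak limits. The theorem follows by letting $\nu\to0$ and then $s\to0$.

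The proof thus has no strong compactness step, and uses no Calderón–Zygmund, Rellich or Aubin–Lions theorem. All that remains of that step is a Lipschitz bound on each Fourier coefficient, which is less than Aubin–Lions takes as input. The proof also needs no enstrophy identity, nonlinear differential inequality or separate treatment of small times.

What I claim as new is this route to the theorem. The parabolic estimate used to prove (1) is classical: it is the first step of Moser's iteration [11], and is closely related to the estimate in [8].

## 3. Two standard facts

The only result on the Navier–Stokes equations that we quote is two-dimensional well-posedness at fixed viscosity; see, for example, [12].

> **(W)** Fix $\nu>0$. Each divergence-free datum in $L^2(\mathbb T^2)$ has a unique global Leray solution. Its $L^2$ norm is nonincreasing in time. For every $T$, the map from datum to solution is continuous from $L^2$ to $C([0,T];L^2)$. Smooth data give solutions that are smooth on $[0,T]\times\mathbb T^2$.

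We also use Ladyzhenskaya's inequality [10]: for smooth real $f$ on $\mathbb T^2$,

$$
\int f^4\le C\,\|f\|^2\big(\|f\|^2+\|\nabla f\|^2\big). \tag{2}
$$

To prove it, put $g=f^2+4\pi|f||\nabla f|$. By the fundamental theorem of calculus, $f(x)^2$ is at most the mean of $g$ on the horizontal circle through $x$. The same holds for the vertical circle. Multiplying these two bounds and integrating gives

$$
\int f^4\le\Big(\int g\Big)^2\le\|f\|^2\big(\|f\|+4\pi\|\nabla f\|\big)^2,
$$

which implies (2).

## 4. Proof of the proposition

Mollifying $u_0^\nu$ does not increase the $L^p$ norm of its curl. By (W), the middle expression in (1) depends continuously on $u_0^\nu\in L^2$ for fixed $\nu,t,s$. We may therefore assume that $u^\nu$ is smooth.

**Switch off the nonlinearity.** Put $S=\nu t+s\le 1$, and define

$$
v(\tau)=\begin{cases}u^\nu(\tau/\nu),&0\le\tau\le\nu t,\\[2pt] e^{(\tau-\nu t)\Delta}u^\nu(t),&\nu t\le\tau\le S,\end{cases}
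\qquad w=\operatorname{curl}v .
$$

Both $v$ and $w$ are continuous across $\tau=\nu t$. Since $\operatorname{div}v=0$, we have $\|\nabla v\|=\|w\|$. Hence, on each of the two intervals,

$$
\frac{d}{d\tau}\|v\|^2=-2\|w\|^2,\qquad \partial_\tau w+b\cdot\nabla w=\Delta w,\qquad \operatorname{div}b=0, \tag{3}
$$

with $b=v/\nu$ on the first interval and $b=0$ on the second. Writing $\iint$ for the integral over $[0,S]\times\mathbb T^2$, we obtain

$$
\|u_0^\nu\|^2-\|e^{s\Delta}u^\nu(t)\|^2=2\iint w^2. \tag{4}
$$

**Estimate the vorticity.** Let $\beta(r)=(M^2+r^2)^{p/2}$, a smooth substitute for $|r|^p$, and let $f=\sqrt{\beta(w)}$. Differentiation gives

$$
\beta''(w)=p\big(M^2+(p-1)w^2\big)(M^2+w^2)^{\frac p2-2},
\qquad
|\nabla f|^2=\frac{p^2}{4}\,w^2(M^2+w^2)^{\frac p2-2}|\nabla w|^2 .
$$

Since $2\theta\cdot p^2/4=p(p-1)$, it follows that $\beta''(w)|\nabla w|^2\ge2\theta|\nabla f|^2$.

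Multiply the equation for $w$ in (3) by $\beta'(w)$ and integrate over $\mathbb T^2$. The drift term vanishes because $\operatorname{div}b=0$, so

$$
\frac{d}{d\tau}\|f\|^2=-\int\beta''(w)|\nabla w|^2\le-2\theta\|\nabla f\|^2 .
$$

As $\beta(r)\le M^p+|r|^p$, we have $\|f(0)\|^2\le A:=2M^p$. Therefore

$$
\sup_{0\le\tau\le S}\|f(\tau)\|^2\le A,\qquad \iint|\nabla f|^2\le\frac{A}{2\theta}.
$$

These bounds, with (2) and $S\le1$, give

$$
\iint f^2\le AS,\qquad \iint f^4\le K A^2,\qquad\text{where } K=C\Big(1+\frac1{2\theta}\Big).
$$

Finally, $w^2\le f^{4/p}=(f^2)^\theta(f^4)^{1-\theta}$. By Hölder's inequality and the identity $2-\theta=2/p$,

$$
\iint w^2\le(AS)^\theta(KA^2)^{1-\theta}=2^{2/p}K^{1-\theta}M^2S^\theta .
$$

Together with (4), this proves (1). $\qquad\blacksquare$

## 5. Proof of the theorem

The norms $\|\cdot\|_p$ increase with $p$, so we may assume that $1<p<2$ and $M>0$. For all small $\nu$ we have $\|u^\nu(t)\|\le\|u_0^\nu\|\le B:=\|u_0\|+1$.

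Let $\hat u^\nu_k(t)$, $k\in\mathbb Z^2$, be the Fourier coefficients of $u^\nu(t)$, and let $\Pi_k$ be the orthogonal projection onto $k^\perp$. The Navier–Stokes equations read

$$
\frac{d}{dt}\hat u_k^\nu=-i\,\Pi_k\int(k\cdot u^\nu)\,u^\nu e^{-ik\cdot x}\,dx-\nu|k|^2\hat u_k^\nu .
$$

For $\nu\le 1$, the right side is bounded by $|k|B^2+|k|^2B$. Thus each $\hat u_k^\nu$ is Lipschitz in time, uniformly in $\nu$.

By weak-$*$ convergence, the average of $\hat u_k^\nu$ over any interval in $[0,T]$ converges to the average of the continuous function $\hat u_k$. Shrinking the interval to a point and using the uniform Lipschitz bound, we get

$$
\hat u_k^\nu(t)\to\hat u_k(t)\qquad\text{for every }k\in\mathbb Z^2\text{ and }t\in[0,T]. \tag{5}
$$

Fix $t\in[0,T]$ and $0<s<1$. Since $|\hat u_k^\nu(t)|\le B$, dominated convergence gives

$$
\|e^{s\Delta}u^\nu(t)\|^2=\sum_ke^{-2s|k|^2}|\hat u_k^\nu(t)|^2\ \longrightarrow\ \|e^{s\Delta}u(t)\|^2 .
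$$

Letting $\nu\to0$ in (1), we find

$$
0\le\|u_0\|^2-\|e^{s\Delta}u(t)\|^2\le C_pM^2s^\theta .
$$

Letting $s\to0$ gives $\|u(t)\|=\|u_0\|$. $\qquad\blacksquare$

## 6. Two corollaries

The argument of [1] also gives a dissipation rate and strong convergence. Both are recovered here.

**Corollary 1 (the rate in [1]).** *If $1<p<2$ and $\|\operatorname{curl}u_0^\nu\|_p\le M$, then for all $\nu>0$ and $t\ge0$,*

$$
\|u_0^\nu\|^2-\|u^\nu(t)\|^2\le C_p'M^2(\nu t)^{2(p-1)/p}.
$$

*Proof.* If $\nu t\le1$, take $s=0$ in (1). If $\nu t>1$, use the conservation of the mean $\hat u^\nu_0$, and then (1) with $t=0$ and $s=1$. This bounds the left side by

$$
\sum_{k\ne0}|\hat u_k^\nu(0)|^2\le\frac{\|u_0^\nu\|^2-\|e^{\Delta}u_0^\nu\|^2}{1-e^{-2}}\le\frac{C_pM^2}{1-e^{-2}}. \qquad\blacksquare
$$

**Corollary 2 (Lemma 1 of [1]).** *Under the hypotheses of the theorem, $u^\nu\to u$ in $C([0,T];L^2)$.*

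*Proof.* The map $u$ is weakly continuous and has constant norm, so it is strongly continuous. Let $\nu_n\to0$ and $t_n\to t$. The uniform Lipschitz bounds, the bound $B$ and (5) give $u^{\nu_n}(t_n)\rightharpoonup u(t)$ in $L^2$. Moreover,

$$
\limsup_n\|u^{\nu_n}(t_n)\|\le\|u_0\|=\|u(t)\|,
$$

so the convergence is strong. Hence $\|u^{\nu_n}(t_n)-u(t_n)\|\to0$. Since $[0,T]$ is compact, the convergence is uniform in time. $\qquad\blacksquare$
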